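\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\CTnr}{\CT^-_{\textnormal{nr}}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\IC}{\textnormal{INTColl}}
\newcommand{\SRP}{\textnormal{SRP}}
\newcommand{\Def}{\textnormal{Def}}
\newcommand{\dom}{\textnormal{dom}}
\newcommand{\Far}{\textnormal{Far}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\set}[2]{\lbrace #1 \mid #2 \rbrace}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{End extensions of compositional truth predicates}
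\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the countable models of the compositional truth theory $\CT^-$ which have a proper end extension form a complete analytic set. This remains so when the arithmetical part is fixed and internal collection holds. Hence no theory, and no sentence of $L_{\omega_1\omega}$, characterises them. We also show that every countable recursively saturated model of $\PA$ expands to a model of $\CT^-$ with internal induction and no proper end extension. This gives a negative answer to a question of Kossak and Wcisło and refutes, as it is stated, a later positive answer. On the other hand, internal collection does characterise end extendability for countable recursively saturated models, and for all countable models once the regularity axiom is dropped.
\end{abstract}

\section{Introduction}

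MacDowell and Specker proved that every model of Peano Arithmetic has a proper elementary end extension. For countable models, Keisler \cite{keisler} isolated the reason: a countable model of $\PA$ with countably many additional relations has such an extension exactly when it satisfies collection. Soon after the work of Kotlarski, Krajewski and Lachlan on satisfaction classes \cite{kkl,lachlan}, Smith \cite{smith} considered the same problem for models with a compositional truth predicate. He found a countable model in which a nonstandard formula defines a map from a bounded set onto the universe. The truth predicate of such a model cannot be carried to any proper end extension.

Kossak and Wcisło \cite[Section 6]{kw} asked whether Smith's obstruction is essentially the only one. In particular, they wanted to know whether a model of $\CT^-$ in which all induction axioms are true, that is, a model of internal induction $\INT$, has an end extension. The problem was studied further, and left open, by Łełyk and Wcisło \cite{lw}. Smith's obstruction is a failure of internal collection, $\IC$. Our main theorem says that there are other obstructions and that no Borel condition captures them all. Below, $\SRP$ is a strong regularity property, defined in the next section.

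\begin{theorem}\label{th_main}
There are a countable $M\models\PA$ and a continuous map $U\mapsto T_U$ from trees on $\omega$ to subsets of $M$ such that $(M,T_U)\models\CT^-+\SRP+\IC$ for every $U$, and:
\begin{enumerate}
\item if $U$ has an infinite branch, then $(M,T_U)$ has a proper end extension satisfying $\CT^-+\SRP+\IC$;
\item otherwise, $(M,T_U)$ has no proper end extension satisfying $\CT^-$.
\end{enumerate}
Consequently, the countable models of $\CT^-$ with a proper end extension form a complete analytic set.
\end{theorem}

A simpler case of the same construction settles the question about induction.

\begin{theorem}\label{th_int}
Every countable recursively saturated $M\models\PA$ has an expansion $(M,T)\models\CT^-+\SRP+\INT$ with no proper end extension satisfying $\CT^-$, or even $\CT^-\res M$.
\end{theorem}

These results conflict with statements in the literature. Wcisło \cite{wcoll} states that every countable syntactically regular model of $\CT^-+\INT$ has a proper end extension of the same kind, and makes the corresponding claim for internal collection. The existence of an end extension satisfying $\CT^-\res M$ is asserted already in \cite[Section 6]{kw}. With $\INT$ as defined in \cite{lw,wcoll}, Theorem~\ref{th_int} refutes these statements. The method of \cite{lw}, on which \cite{wcoll} builds, is to end extend a structure which has, for each formula, a predicate for the set of all assignments satisfying it. When the formula has nonstandardly many free variables, $\INT$ says little about that set, and in our models one such set violates collection. Theorem~\ref{th_main} shows that no change of axioms can restore an exact criterion. The main application in \cite{wcoll}, the conservativity of $\CT^-$ with full collection over $\PA$, is correct (see Remark~\ref{rem_coll}).

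We also prove the criterion proposed in \cite{wcoll} in two settings. Let $\CTnr$ be $\CT^-$ without its regularity axiom.

\begin{theorem}\label{th_pos}
\leavevmode
\begin{enumerate}
\item A countable recursively saturated model of $\CT^-$ has a proper end extension satisfying $\CT^-$ iff it satisfies $\IC$.
\item A countable model of $\CTnr$ has a proper end extension satisfying $\CTnr$ iff it satisfies $\IC$.
\end{enumerate}
\end{theorem}

Thus $\IC$ is exactly the first-order content of end extendability. The regularity axiom, usually regarded as a convenience, turns an elementary property into a complete analytic one.

In Section 3 we introduce our tool for building truth predicates. Section 4 applies it to end extensions and proves Theorem~\ref{th_pos}. Section 5 presents the new obstruction, which comes from polynomial interpolation, and proves Theorem~\ref{th_int}. Theorem~\ref{th_main} is proved in Section 6, apart from a lemma on models of $\PA$ which is left to the appendix.

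\section{Preliminaries}

For background on models of $\PA$, see \cite{kaye,ks}. The language is $\{0,S,+,\times\}$, and the primitive logical symbols are $\neg,\vee,\exists$. All models are nonstandard. (For the standard model, Theorem~\ref{th_pos} is trivial.) We use the following conventions.
\begin{itemize}
\item Formulae and terms are those of the model under discussion, unless they are called standard. The depth of a formula counts nested connectives and quantifiers.
\item For elements $\bar a$, we write $\phi(\bar a)$ for the result of substituting their numerals in $\phi$, and call it an \df{instance} of $\phi$.
\item A formula is \df{finitary} if its number of free variables is standard.
\item Definability allows parameters. Tuples are identified with their codes, and $Y_n=\set{x}{(n,x)\in Y}$ is the $n$-th \df{section} of $Y$.
\end{itemize}

As in \cite{kw,lw,wcoll}, $(M,T)\models\CT^-$ means that $M\models\PA$ and $T$ is a set of sentences of $M$ such that:
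\begin{enumerate}
\item $T(s=t)$ iff the closed terms $s,t$ have the same value;
\item $T\neg\phi$ iff not $T\phi$;
\item $T(\phi\vee\psi)$ iff $T\phi$ or $T\psi$;
\item $T\exists v\phi$ iff $T\phi(a)$ for some $a\in M$;
\item (\df{regularity}) $T\phi(\bar s)\equiv T\phi(\bar t)$ for all coded sequences $\bar s,\bar t$ of closed terms with the same values.
\end{enumerate}
The theory $\CTnr$ omits the last axiom. For a cut $I$, the theory $\CT^-\res I$ requires the axioms only for sentences whose depth is in $I$.

For finitary $\phi$, let $\phi^T=\set{\bar a}{T\phi(\bar a)}$, and let $\Def(T)$ be the family of all these relations. By axioms 1--4, it is closed under first-order definability. The axioms $\INT$ and $\IC$ say that the relations in $\Def(T)$ satisfy induction and collection, respectively.

We call $(N,T')$ an \df{end extension} of $(M,T)$ if $N$ is an end extension of $M$ and $T'\cap M=T$. If both satisfy axioms 1--4 for sentences with depth in $M$, then
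\begin{equation}\label{eq_elem}
(M,\phi^T)_\phi\preceq(N,\phi^{T'})_\phi,
\end{equation}
where $\phi$ ranges over the finitary formulae of $M$. Indeed, each first-order statement about these relations with parameters in $M$ is expressed, in both models, by the same sentence of $M$.

We handle regularity by means of a \df{normal form} $\sigma^*$ of a sentence $\sigma$. There are three choices.
\begin{itemize}
\item The \df{trivial} normal form is $\sigma$ itself.
\item The \df{numerical} one replaces each maximal closed term by the numeral of its value.
\item The \df{structural} one, in addition, renames bound variables so that a quantifier heading a subformula of depth $d$ binds $v_d$.
\end{itemize}
Regularity says that $T\sigma\equiv T\sigma^*$ for the numerical normal form. By $\SRP$ we mean the same statement for the structural normal form. It implies the structural regularity of \cite{kw,lw} and the syntactic regularity of \cite{wcoll}. Until the end of Section 3, any of the three normal forms may be used. A sentence $\sigma$ is \df{normal} if $\sigma^*=\sigma$.

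\begin{definition}
The \df{children} of normal sentences $\neg\rho$, $\rho\vee\rho'$ and $\exists v\psi$ are, respectively, $\rho$; $\rho$ and $\rho'$; and all sentences $\psi(a)^*$. A function with values in $\{0,1\}$ is \df{correct} at $\sigma$ if its values at $\sigma$ and the children of $\sigma$ obey the relevant clause among 1--4. An \df{evaluation} is a function whose domain is a set of normal sentences closed under children, and which is correct throughout its domain.
\end{definition}

A total evaluation $\tau$ determines the truth predicate $\set{\sigma}{\tau(\sigma^*)=1}$, and we identify the two. Depending on the normal form, total evaluations are exactly the expansions to $\CTnr$, to $\CT^-$, or to $\CT^-+\SRP$.

For normal $\sigma$, let $C_n(\sigma)$ be the set of sentences reached from $\sigma$ by passing to a child at most $n$ times. This set is arithmetically definable, uniformly in $\sigma$ and $n\in M$. Each of its members is $\psi(\bar a)^*$ for one of the fewer than $2^{n+1}$ subformulae $\psi$ at distance at most $n$ from the root of $\sigma$. Each such $\psi$ has at most $n$ free variables.

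Let $\rho^0$ result from $\rho$ by replacing every maximal closed term with $0$. Call normal sentences $\rho,\rho'$ \df{similar} if $\rho^0=\rho'^{\,0}$, and let $C^+_n(\sigma)$ be the closure of $C_n(\sigma)$ under similarity. It consists of fewer than $2^{n+1}$ similarity classes. The \df{cone} and the \df{wide cone} of $\sigma$ are
\[
C(\sigma)=\bigcup_{n\in\omega}C_n(\sigma),\qquad C^+(\sigma)=\bigcup_{n\in\omega}C^+_n(\sigma).
\]
Both are closed under children.

\section{Introducing Lachlan families}

We will build truth predicates one cone at a time. Truth on a cone cannot be defined by recursion, because the cone may be ill-founded. We can, however, guess truth values outside $C_n(\sigma)$ and compute those inside. This works for each standard $n$. If it can be done uniformly, then overspill gives a solution on the whole cone. The next definition lists what this argument needs.

\begin{definition}
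A family $\X$ of relations on $M\models\PA$ is a \df{Lachlan family} if:
\begin{itemize}
\item[(L1)] it contains every relation definable in $(M,\X):=(M,X)_{X\in\X}$;
\item[(L2)] $\omega\notin\X$;
\item[(L3)] for every $X\in\X$ and every computable sequence $(\phi_n(x))_{n\in\omega}$ of standard formulae in the language of $(M,X)$, there is $Y\in\X$ such that $\phi_n$ defines $Y_n$ for all $n\in\omega$.
\end{itemize}
\end{definition}

By (L1) and (L2), a set in $\X$ which contains $\omega$ has a nonstandard element. We refer to this as overspill. The following proposition, which explains the name, restates results of Lachlan \cite{lachlan} and Smith \cite{smith}.

\begin{proposition}\label{prop_def}
If $(M,T)\models\CTnr$, then $\Def(T)$ is a Lachlan family. Moreover, for every coded sequence of formulae $(\phi_i(x))_{i<d}$ with $d$ nonstandard, there is $Y\in\Def(T)$ with $Y_n=\phi_n^T$ for all $n\in\omega$.
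\end{proposition}

\begin{proof}
For the last claim, use a disjunction with a stopping condition \cite{kw}. Let $\delta_d$ be $0\neq0$, let $\delta_i$ be
\[
(y=\num i\wedge\phi_i(x))\vee(y\neq\num i\wedge\delta_{i+1}),
\]
and take $Y=\delta_0^T$. This gives (L3), since substituting a definition of $X$ into a computable sequence of formulae yields a coded sequence.

For (L2), suppose that $\nu^T=\omega$. Let $\gamma_0(x)$ be $x=0$. Let $\gamma_{j+1}(x)$ say that $x$ is the successor of the least $y$ with $\nu(y)\wedge\gamma_j(y)$, or that $x=0$ if there is no such $y$. Each $\gamma_{j+1}$ then defines a single standard number $n_{j+1}$, and $n_{j+2}=n_{j+1}+1$. For nonstandard $j$, we get $n_j>n_{j-1}>\dots$, which is impossible.
\end{proof}

The same argument gives (L1) and (L2) in a model of $\CT^-\res I$, where $I$ is a nonstandard cut closed under addition, if we use only formulae with depth in $I$. One just takes $j\in I$.

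A \df{tower} on an expansion of $M$ in a finite language is a sequence $S_1,S_2,\dots$ such that $\forall x\,(S_i(\ulcorner\phi\urcorner,x)\equiv\phi(x))$ holds for every standard $\phi$ in that language together with $S_1,\dots,S_{i-1}$. Every such structure has a tower, given by actual satisfaction. If $(N,X^N)_{X\in\X}$ is an elementary extension of $(M,\X)$, we write $\X^N$ for the family of its definable relations.

\begin{lemma}\label{lem_fam}
\leavevmode
\begin{enumerate}
\item If $\X$ is a Lachlan family, then $(M,X)$ is recursively saturated for each $X\in\X$.
\item If $\X$ is a Lachlan family, then so is $\X^N$.
\item If a structure with a tower is recursively saturated or satisfies full induction, then its definable relations form a Lachlan family.
\item Every countable recursively saturated $M\models\PA$ carries a countable Lachlan family which satisfies induction.
\end{enumerate}
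\end{lemma}

\begin{proof}
(1) Absorb the parameters of a computable type $(\phi_n)$ into $X$, take $Y$ as in (L3), and overspill $\exists x\forall i\leq n\ x\in Y_i$.

(2) Condition (L3) transfers if we treat parameters from $N$ as extra free variables. For (L2), let $X\in\X$. For each standard $n$, all sections of $X$ satisfy induction up to $n$. The same holds for some nonstandard $n$, and transfers to $N$. So no section of $X^N$ is $\omega$.

(3) Either hypothesis gives (L2). The tower gives (L3), as computable sequences are represented in $M$.

(4) Finitely many of the tower equivalences can be met by arithmetically definable $S_i$. So the computable theory of a tower with full induction is consistent with the elementary diagram of $M$. Countable recursively saturated models are resplendent \cite[Chapter 15]{kaye}, so $M$ expands to this theory.
\end{proof}

Fix a Lachlan family $\X$. A set is \df{approximable} if it equals $\bigcup_{n\in\omega}Y_n$ for some $Y\in\X$. A function is approximable if its graph is. Approximable sets are closed under finite unions and intersections. An approximable function into $\{0,1\}$ extends to a total one in $\X$: overspill the statement that $\bigcup_{i\leq n}Y_i$ is a function into $\{0,1\}$.

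The next lemma is in the tradition of the constructions in \cite{kkl,smith,ev,waut,wcoll}. It will be important that it allows an arbitrary domain and controls all the sets defined by the resulting predicate.

\begin{lemma}[Extension Lemma]\label{lem_ext}
Let $\X$ be a Lachlan family on a countable $M$, and let $\tau$ be an evaluation whose restriction to every cone is approximable. Then $\tau$ extends to a total evaluation $T$ with the same property, and $\Def(T)\subseteq\X$ for every such $T$. The same holds with wide cones in place of cones.
\end{lemma}

\begin{proof}
Let $D$ stand for $C$ or $C^+$. We first claim that an approximable evaluation $\pi$ extends to an approximable evaluation with domain $\dom(\pi)\cup D(\sigma)$, for any normal $\sigma$.

Write $\pi=\bigcup_{n\in\omega}Y_n$, and extend it to a total $\{0,1\}$-valued $g\in\X$. For $n\in\omega$, let $g_n$ be the function which equals $g$ outside $D_n(\sigma)$ and is correct on $D_n(\sigma)$. Fewer than $2^{n+1}$ depths occur in $D_n(\sigma)$. So $g_n$ exists, and is obtained from $g$ by $2^{n+1}$ rounds of recomputing each value on $D_n(\sigma)$ from the values at the children. Induction along these finitely many depths shows that $g_n$ extends $\pi$.

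The functions $g_n$ are defined from $g$ and $\sigma$ by a computable sequence of formulae. By (L3), they are the standard sections of a relation in $\X$. For each standard $n$, the $n$-th section is a total $\{0,1\}$-valued function which contains $\bigcup_{i\leq n}Y_i$ and is correct on $D_n(\sigma)$. By overspill, this holds for some nonstandard $n$. Restricting that section to $\dom(\pi)\cup D(\sigma)$ proves the claim.

Now list the normal sentences as $\sigma_0,\sigma_1,\dots$. We construct approximable evaluations $\pi_n$, compatible with $\tau$, with domains $\bigcup_{i<n}D(\sigma_i)$. Given $\pi_n$, the function $\pi_n\cup\tau\res D(\sigma_n)$ is an approximable evaluation. Apply the claim to it and $\sigma_n$ to obtain $\pi_{n+1}$. Let $T=\bigcup_n\pi_n$.

Finally, if $\phi(\bar x)$ is finitary, then all sentences $\phi(\bar a)^*$ lie in the cone of $(\exists\bar x\phi)^*$. On that cone, $T$ agrees with a function in $\X$. Hence $\phi^T\in\X$.
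\end{proof}

\section{Constructing end extensions}

Let $\X$ be a countable Lachlan family on a countable $M$. We call a countable proper elementary end extension $N$ of $(M,\X)$ \df{good} if, for every $y\in N$, the set $\set{(y)_n}{n\in\omega}\cap M$ is bounded in $M$. This is a version of the local semiregularity of \cite{wcoll}. We prove the next lemma by the usual omitting types construction, whose details we will need in Section 6.

\begin{lemma}\label{lem_good}
If $(M,\X)$ satisfies collection, then it has a good extension.
\end{lemma}

\begin{proof}
Call $Y\subseteq M^k$ \df{large} if its projection to the first coordinate is unbounded. A \df{condition} is a large $Y\in\X$, viewed as a statement about new constants $c_0,\dots,c_{k-1}$. Its extensions are the conditions contained in $Y\times M^r$, for $r\in\omega$. After adding dummy coordinates if necessary, we can extend any condition $Y$ to perform any one of the following \df{tasks}.
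\begin{itemize}
\item[(a)] Decide $X(\bar c)$, for a given $X\in\X$.
\item[(b)] Ensure $\exists yX(\bar c,y)\rightarrow X(\bar c,c_k)$, where $c_k$ is the first unused constant.
\item[(c)] Decide the value of $\min(c_i,a)$, for a given $a\in M$. By collection, some value is taken on a large subset of $Y$.
\item[(d)] Given $i$, pass to
\[
Y[f]=\set{\bar y\in Y}{(y_i)_j=f(j)\text{ for all }j\in\dom(f)},
\]
where $n$ is nonstandard and $f$ is maximal among the coded partial functions on $[0,n)$ for which $Y[f]$ is large. A maximal $f$ exists for each standard $n$, and hence for some nonstandard $n$.
\end{itemize}
There are countably many tasks. A descending sequence of conditions performing all of them determines a complete Henkin theory. Its model $N$ is an elementary extension of $(M,\X)$ with $c_0>M$, and it is an end extension by (c). In (d), if $j\in\omega$ and $(c_i)_j=a\in M$, then $j\in\dom(f)$, since otherwise $Y[f\cup\{(j,a)\}]$ would be large. So $N$ is good.
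\end{proof}

From now on we use the structural normal form, except in the proof of Theorem~\ref{th_pos}. A total evaluation is \df{tame} (over $\X$) if its restriction to every wide cone is approximable.

Let $T$ be tame and let $N$ be an elementary extension of $(M,\X)$. Call a normal sentence $\rho\in N$ \df{old} if $\rho^0\in M$. The restriction of $T$ to any similarity class belongs to $\X$. Let $T^N$ be the union of the interpretations in $N$ of these restrictions. The children of the members of one class lie in at most two classes, so correctness transfers by elementarity. Thus $T^N$ is an evaluation on the old sentences, and it extends $T$.

\begin{lemma}\label{lem_tame}
If $T$ is tame and $N$ is good, then the restriction of $T^N$ to every wide cone of $N$ is approximable with respect to $\X^N$.
\end{lemma}

\begin{proof}
Fix a normal $\sigma\in N$. The sentences $\rho^0$, for $\rho\in C^+(\sigma)$, occur among the standardly indexed terms of a sequence coded in $N$. Those terms which are in $M$ lie below some nonstandard $b\in M$. Replace every term which is not a normal sentence below $b$ by $0=0$, and cut the sequence at a nonstandard length in $M$. The resulting sequence $(\rho_i)$ is coded in $M$.

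Choose $g\in\X$ agreeing with $T$ on the wide cone of $\rho_0\vee(\rho_1\vee(\cdots))$. Then $g^N$ agrees with $T^N$ on the similarity class of $\rho_i$ for each standard $i$. Hence $T^N\res C^+(\sigma)$ is the restriction of $g^N$ to the approximable set $\set{\rho\in C^+(\sigma)}{\rho^0<b}$.
\end{proof}

\begin{remark}\label{rem_coll}
Suppose that $\X$ satisfies collection. By Lemmas~\ref{lem_ext}--\ref{lem_tame}, a tame $T$ has a proper end extension $(N,T')$ with $T'\supseteq T^N$ tame over $\X^N$. This can be iterated $\omega_1$ times. Tameness is preserved at limits, because a function which agrees with the truth predicate on a wide cone continues to do so in all later models. By Lemma~\ref{lem_fam}(4), we may start with any countable recursively saturated $M$. We obtain an $\omega_1$-like model of $\CT^-$, which satisfies full collection. So the proof of conservativity in \cite{wcoll} goes through with tame predicates in place of arbitrary models of $\INT$.
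\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_pos}]
In both parts, necessity follows from \eqref{eq_elem}, since a structure with a proper elementary end extension satisfies collection.

For sufficiency, let $\X=\Def(T)$ and take a good extension $N$. Use the numerical normal form for (1) and the trivial one for (2). For finitary $\theta\in M$ and $\bar c\in N$, put
\[
\tau(\theta(\bar c)^*)=1\text{ if }\bar c\in(\theta^T)^N,\qquad \tau(\theta(\bar c)^*)=0\text{ otherwise.}
\]
For any two such formulae, $\theta(\bar x)^*=\theta'(\bar y)^*$ implies $\theta^T(\bar x)\equiv\theta'^{\,T}(\bar y)$ in $M$, and hence in $N$. So $\tau$ is well defined. The compositional clauses transfer in the same way, so $\tau$ is an evaluation extending $T$.

(1) Choose $Y\subseteq N^2$ so that, for $k\in\omega$, $Y_k$ is the part of $\tau$ arising from formulae $\theta$ with at most $k$ free variables. Each of the following is a first-order property of $(N,M,T,Y)$: $Y_0$ is given by $T$; $Y_k\subseteq Y_{k+1}$ are functions; $Y_{k+1}$ is defined at the children of each sentence in $\dom(Y_k)$ and is correct at that sentence.

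Add a tower, and pass to a countable recursively saturated elementary extension $(N',M',T',Y',\dots)$. There, $\bigcup_{k\in\omega}Y'_k$ is an evaluation which is approximable with respect to the Lachlan family of all definable relations. By the Extension Lemma, $(M',T')$ has a proper end extension satisfying $\CT^-$. Having such an extension of the same cardinality is expressed by a computable theory in an expanded language. By resplendence, $(M,T)$ has one too.

(2) By the Extension Lemma, it suffices to show that $\tau\res C(\sigma)$ is approximable with respect to $\X^N$, for each $\sigma\in N$. Let $\psi$ be a subformula of $\sigma$ at standard distance from the root, and suppose that $\psi(\bar a)=\theta(\bar c)$ for a finitary $\theta\in M$. Consider the maximal occurrences in $\psi$ of terms $S^d(z)$, where $z$ is $0$ or a free variable. Outside these occurrences, $\psi$ coincides with $\theta$.

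Comparison with $\theta(\bar c)$ shows that, for each $z$, the exponents $d$ lie in finitely many intervals whose lengths are in $M$. So they split into finitely many groups with diameters in $M$, separated by gaps greater than $M$. For each group, with minimum $d_0$, replace $S^d(z)$ by $S^{d-d_0}(y)$, using the least available variables $y$, one for each group. The result is a finitary formula $\theta_\psi\in M$, and every instance of $\psi$ is an instance of $\theta_\psi$. Moreover, $\theta_\psi$ is arithmetically definable in $N$ from $\sigma$ alone, since the groups are obtained by cutting at a standard number of largest gaps.

By recursive saturation, the elements of $N$ definable from $\sigma$ occur among the standardly indexed terms of a coded sequence. Since $N$ is good, we get, as in Lemma~\ref{lem_tame}, a sequence $(\theta_i)$ coded in $M$ in which every $\theta_\psi$ has a standard index. If $\theta_i$ is a formula with exactly $k$ free variables $x_1,\dots,x_k$, let $\phi_{i,k}(s)$ be
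\[
\exists x_1\dots\exists x_k\Big(\bigwedge_j x_j=(s)_j\wedge\theta_i\Big).
\]
Otherwise let it be $s\neq s$. By Proposition~\ref{prop_def}, the sets $\phi_{i,k}^T$, for $i,k\in\omega$, are sections of one relation in $\X$. Its interpretation in $N$ shows that $\tau$ is approximable on the set of all instances of the finitary $\theta_i$, $i\in\omega$. Intersecting with $C(\sigma)$ finishes the proof.
\end{proof}

\section{Interpolation and non-extendable truth predicates}

We first describe the idea. Take a formula $\eta$ with nonstandardly many free variables. A finitary formula can test $\eta$ only on the range of a polynomial map in finitely many variables. Such a range is very thin. So we can make $\eta$ true on a sequence of lines of which each finitary formula sees only finitely many, and store dangerous information there. We will choose the lines so that, in an end extension, one polynomial of large degree meets them all. By regularity, the information then becomes definable.

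Fix a nonstandard $e\in M$ and let $m=4e+4$. The following definitions are made inside $M$. Put
\[
P_0=1,\qquad q_{k+1}=2P_k^2,\qquad P_{k+1}=P_kq_{k+1}.
\]
A \df{node} is a sequence $u=(w_0,\dots,w_{l-1})$ of vectors $w_i\in[1,2P_i]^m$. Its length is $|u|=l$. The nodes of a given length form a bounded set. For a set $A$ of nodes, $A(l)$ is the set of its members of length $l$. With a node $u$ of length $l\geq1$ we associate a vector of integer polynomials and a vector of numbers:
\[
p_u(x)=\sum_{i<l}w_i\prod_{j=1}^{i}(x-q_j),\qquad v_u=p_u(q_l)\in M^m.
\]

\begin{lemma}\label{lem_nodes}
If $1\leq k\leq|u|$, then $p_u(q_k)=v_{u\res k}$ and $v_u\equiv v_{u\res k}\pmod{q_k}$. A node $u$ of length $k$ is determined by $v_u$ modulo $q_k$. The map $u\mapsto v_u$ is injective.
\end{lemma}

\begin{proof}
The summands with $i\geq k$ vanish at $q_k$, and $q_k$ divides $q_{|u|}$. This gives the first sentence. If $|u|=k$, then
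\[
v_u\equiv p_u(0)=\sum_{i<k}(-1)^iP_iw_i\pmod{q_k}.
\]
Given $w_0,\dots,w_{i-1}$, reduction modulo $q_{i+1}=2P_i^2$ determines $w_i$ modulo $2P_i$, and hence $w_i$. Finally, if $v_u=v_{u'}$ and $|u|<|u'|$, then $u'$ extends $u$ by what we have just shown. But then $v_{u'}$ exceeds $v_u$ in every coordinate, by termwise comparison.
\end{proof}

Let $\eta_0(z_0,\dots,z_m,z)$ be $z_0=z_0\vee(\dots\vee(z_m=z_m\vee z=z))$, and let $\eta_{i+1}$ be $\eta_i\vee\eta_i$. For $s\in M^{m+1}$, write $\partial s=(s_1-s_0,\dots,s_m-s_0)$. Put
\begin{align*}
G&=\set{\eta_{e-j}(s,a)}{j\in\omega,\ s\in M^{m+1},\ a\in M},\\
E_Z&=\set{\eta_i(s,a)}{i\leq e,\ a\in M,\ \partial s=v_u\text{ for some }u\in Z},
\end{align*}
where $Z$ is a set of nonempty nodes. The set $G$ is closed under children, and any assignment of truth values to it which depends only on $(s,a)$ is an evaluation.

We now record which nodes a normal sentence $\sigma$ can see. Let $R_\sigma$ be the set of nonempty nodes $u$ such that
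\[
\partial s\equiv v_u\pmod{q_{|u|}}\quad\text{for some }\eta_i(s,a)\in C_e(\sigma)\text{ with }i\leq e.
\]
If $\sigma\in M$ is not a normal sentence, let $R_\sigma=\emptyset$. These sets are arithmetically definable, uniformly in $\sigma$. If $R_\sigma\cap Z=\emptyset$, then $C_e(\sigma)\cap E_Z=\emptyset$.

\begin{lemma}\label{lem_thin}
The set $R_\sigma$ is closed under nonempty initial segments, and every node has an immediate extension outside $R_\sigma$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem_nodes}. For the second, we count in $M$. Each member of $C_e(\sigma)$ is $\psi(\bar a)^*$ for one of fewer than $2^{e+1}$ formulae $\psi$, each with at most $e$ free variables. If $\psi(\bar a)^*=\eta_i(s,a)$, then the coordinates of $s$ are the values at $\bar a$ of terms standing at fixed places in $\psi$. So $s$ modulo $q_k$ depends only on $\psi$ and on $\bar a$ modulo $q_k$. By Lemma~\ref{lem_nodes},
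\[
|R_\sigma(k)|\leq2^{e+1}q_k^{\,e}<q_k^{\,2e+2}\leq(2P_{k-1})^m.
\]
The right-hand side is the number of immediate extensions of a node of length $k-1$.
\end{proof}

\begin{definition}
Let $A$ be a set of nonempty nodes, and call the lengths of its members its \df{levels}. We say that $A$ is a \df{sparse tree} if:
\begin{itemize}
\item the set of levels is unbounded;
\item $u\res h\in A$ whenever $u\in A$ and $h\leq|u|$ is a level;
\item $A\cap R_\sigma$ is bounded for every $\sigma\in M$.
\end{itemize}
\end{definition}

The next lemma reduces the end extension problem to a problem about marked nodes of a sparse tree. ``Almost all'' means all but finitely many.

\begin{lemma}[Marking Lemma]\label{lem_mark}
Let $\X$ be a countable Lachlan family on a countable $M$. Let $A\in\X$ be a sparse tree, and let $h_0<h_1<\dots$ be levels of $A$ cofinal in $M$. To each sequence $(Z_n)_{n\in\omega}$ with $Z_n\in\X$ and $Z_n\subseteq A(h_n)$ we can assign $T$ such that $(M,T)\models\CT^-+\SRP$, $\Def(T)\subseteq\X$, and the following hold.
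\begin{enumerate}
\item If $(M,T)$ has a proper end extension satisfying $\CT^-\res M$, then there are nodes $u_0\subset u_1\subset\dots$ with $u_n\in A(h_n)$ for all $n$, and $u_n\notin Z_n$ for almost all $n$.
\item Suppose that $N$ is a good extension of $(M,\X)$ and that, for each $\sigma\in N$, the set $R^N_\sigma$ is disjoint from almost all $Z_n$. Then $(M,T)$ has an end extension $(N,T')\models\CT^-+\SRP$ with $\Def(T')\subseteq\X^N$.
\item For each sentence $\sigma\in M$ there is $n$ such that the truth value of $\sigma$ depends only on $Z_0,\dots,Z_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[Section 6]{kw}, the dangerous information will be a sequence $b_0>b_1>\dots$ coinitial in $M\setminus\omega$. We obtain $T$ as a limit of tame predicates $T_n$.

Let $\xi_0(x)$ be $x=x$, and let $\xi_{i+1}$ be $\xi_i\vee\xi_i$. No instance of these formulae is an instance of any $\eta_i$. Declare all members of $G$ false, and, for $j\in\omega$, declare $\xi_{e-j}(a)$ true iff $a\in A$. This is an approximable evaluation. By the Extension Lemma, it extends to a tame $T_0$.

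Suppose that $T_n$ is given. For $j\in\omega$, let
\[
\Far_{n,j}=\set{\rho\text{ normal}}{C_{e-j}(\rho)\cap E_{Z_n}=\emptyset},\qquad \Far_n=\bigcup_{j\in\omega}\Far_{n,j}.
\]
Children of members of $\Far_{n,j}$ lie in $\Far_{n,j+1}$. So $\Far_n$ is closed under children. It is also approximable and disjoint from $E_{Z_n}$. Take $T_n\res\Far_n$, and extend it to $G\cap E_{Z_n}$ by declaring $\eta_{e-j}(s,a)$ true iff $a=b_n$. This evaluation is approximable on every wide cone. Extend it to a tame $T_{n+1}$, by a fixed choice depending only on $n$, $T_n$ and $Z_n$.

If $R_\sigma\cap Z_n=\emptyset$, then $C_j(\sigma)\subseteq\Far_{n,j}$ for all $j\in\omega$, so $T_{n+1}$ agrees with $T_n$ on $C(\sigma)$. Since $A$ is sparse, this happens for all $n$ beyond a bound which depends only on $\sigma$. Hence $T=\lim_nT_n$ exists, satisfies (3), and agrees on each cone with some $T_n$. It is therefore a total evaluation, and $\Def(T)\subseteq\X$.

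The set $\Far_n$ contains $G\setminus E_{Z_n}$ and all sentences $\xi_e(a)$. The sets $E_{Z_n}$ are pairwise disjoint by Lemma~\ref{lem_nodes}. Consequently $\xi_e^T=A$, and
\begin{equation}\label{eq_eta}
T\eta_e(s,a)\quad\text{iff}\quad\partial s=v_u\text{ and }a=b_n\text{ for some }n\in\omega\text{ and }u\in Z_n.
\end{equation}

We prove (1). Let $(N,T')$ be such an extension. By \eqref{eq_elem}, $\xi_e^{T'}$ contains a node $u$ of length greater than $M$. All nodes $u\res l$ with $l\in M$ belong to $M$, and $u_n:=u\res h_n$ belongs to $A$.

Working in $N$, write the $j$-th coordinate of $p_u$ as $p_j^+-p_j^-$, where both polynomials have nonnegative coefficients. The polynomials
\[
t_0=\sum_{j=1}^mp_j^-,\qquad t_j=t_0+p_j^+-p_j^-\quad(1\leq j\leq m)
\]
have nonnegative coefficients, so they are given by terms of $N$. Let
\[
\zeta(x,z):=\eta_e(t_0(x),\dots,t_m(x),z).
\]
This is a finitary formula of $N$ whose depth is in $M$. For $1\leq l\in M$, put $v=v_{u\res l}$ and consider the formula
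\[
\lambda_l(y,z):=\eta_e(y,\,y+\num{v_1},\dots,y+\num{v_m},\,z),
\]
which belongs to $M$. By Lemma~\ref{lem_nodes} and regularity, for all $a\in N$,
\[
T'\zeta(q_l,a)\equiv T'\lambda_l(t_0(q_l),a).
\]
By \eqref{eq_eta}, $T$ contains $\forall y\forall z(\lambda_l\equiv z=\num{b_n})$ if $u\res l\in Z_n$. It contains $\forall y\forall z\neg\lambda_l$ if $u\res l$ is in no $Z_n$. These sentences are also in $T'$. So the relation $Q=\set{(l,a)}{l\geq1\wedge T'\zeta(q_l,a)}$ satisfies
\[
Q\cap(M\times N)=\set{(h_n,b_n)}{u_n\in Z_n}.
\]

Suppose that $u_n\in Z_n$ for infinitely many $n$. Then the following holds for every standard $k$: some coded sequence lists the first $k$ elements of $\dom(Q)$ in increasing order, and $a>k$ whenever $Q(l,a)$ and $l$ is on the list. By the observation after Proposition~\ref{prop_def}, overspill applies, so this holds for some nonstandard $k$. Then $b_n>k$ for infinitely many $n$, contrary to the choice of $(b_n)$.

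We prove (2). Fix a normal $\sigma\in N$, and suppose that $R^N_\sigma\cap Z_n=\emptyset$. Since $Z_n$ is bounded, $Z_n^N=Z_n$. So in $N$ we have $C_j(\sigma)\subseteq\Far_{n,j}^N$ for all $j\in\omega$. On each similarity class of $M$, the predicates $T_n$ and $T_{n+1}$ agree at all members of $\Far_{n,j}$. By elementarity, $T_n^N$ and $T_{n+1}^N$ agree at all old sentences in $C(\sigma)$.

Thus $\tau=\lim_nT_n^N$ exists on the old sentences, and it agrees on each cone of $N$ with some $T_n^N$. It is an evaluation extending $T$, and by Lemma~\ref{lem_tame} it is approximable on each cone. Apply the Extension Lemma to $\tau$ and $\X^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_int}]
Take a countable Lachlan family $\X$ on $M$ satisfying induction. By recursion in $M$, let $w_k$ be the least vector for which $(w_0,\dots,w_k)$ is a node outside $R_k$. It exists by Lemma~\ref{lem_thin}. Let $A$ be the definable set of all nodes $(w_0,\dots,w_k)$, $k\in M$. The members of $A\cap R_\sigma$ have length at most $\sigma$, so $A$ is a sparse tree.

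Apply the Marking Lemma with any cofinal sequence of levels $(h_n)$ and with $Z_n=A(h_n)$. Since $\Def(T)\subseteq\X$, we have $(M,T)\models\INT$. By clause (1), $(M,T)$ has no proper end extension satisfying $\CT^-\res M$.
\end{proof}

In this model, the set of all assignments satisfying $\eta_e$ defines the map $b_n\mapsto h_n$, which has bounded domain and unbounded range. This is the failure of collection mentioned in the introduction.

\section{The complexity of end extendability}

The sparse tree in the last proof had a single branch. For Theorem~\ref{th_main} we need a tree in which an end extension has to choose its branches, and in which different extensions can make disjoint choices. We then mark the nodes so that every surviving choice traces a branch of $U$. For a tuple $\bar y$, write $R_{\bar y}=\bigcup_iR_{y_i}$.

\begin{lemma}\label{lem_sep}
There are a countable $M\models\PA$, a nonstandard $e\in M$, a countable Lachlan family $\X$ satisfying collection, and a sparse tree $A\in\X$ with the following property.
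\begin{itemize}
\item[$(*)$] For any $k,r\in\omega$ and any large $Y^1,\dots,Y^r\subseteq M^k$ in $\X$, there are arbitrarily high levels $h$ of $A$ and coded sets $F_1,\dots,F_r$ such that the sets $F_i\cap A$ are pairwise disjoint and each $\set{\bar y\in Y^i}{R_{\bar y}(h)=F_i}$ is large.
\end{itemize}
\end{lemma}

The proof does not involve truth predicates and is given in the appendix.

\begin{proof}[Proof of Theorem~\ref{th_main}]
Take $M,e,\X,A$ as in Lemma~\ref{lem_sep}. We first build, independently of $U$, a good extension $N_x$ for every $x\in\omega^\omega$. List all tasks from the proof of Lemma~\ref{lem_good}. We construct a cofinal sequence of levels $h_0<h_1<\dots$, conditions $Y_s$ and coded sets $F_s$, for $s\in\omega^{<\omega}$, such that for each $n$:
\begin{itemize}
\item the conditions $Y_s$, $s\in\omega^n$, have the same arity and are the sections, at the codes of the sequences $s$, of one relation $Y\in\X$;
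\item one element $F\in M$ satisfies $(F)_s=F_s$ for all $s\in\omega^n$;
\item $R_{\bar y}(h_n)=F_s$ for all $s\in\omega^n$ and $\bar y\in Y_s$;
\item the sets $F_s\cap A$, $s\in\omega^n$, are pairwise disjoint;
\item for $s\in\omega^{n+1}$, $Y_s$ extends $Y_{s\res n}$ and performs the $n$-th task.
\end{itemize}

For $n=0$, apply $(*)$ to the single condition $M$. To pass from $n$ to $n+1$, begin by assigning $Y_{s\res n}$ to each $s\in\omega^{n+1}$. Each task is performed by a fixed definable operation depending on a parameter: a truth value in (a), a value of the minimum in (c), and a pair consisting of a length and a function in (d). The requirements on that parameter form a computable type over $(M,Y,X)$, where $X$ is the relation mentioned in the task, if there is one. Hence the requirement that $(p)_s$ be a suitable parameter for every $s\in\omega^{n+1}$ is a finitely satisfiable computable type in $p$. It is realised, by Lemma~\ref{lem_fam}(1). This gives conditions $Y'_s$ which perform the task and are sections of one $Y'\in\X$.

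Next, consider the following computable type in $h,F$ over $(M,Y',A)$. It says that $h$ is a level above $h_n$ and above the $n$-th element of $M$ in a fixed enumeration, that each $\set{\bar y\in Y'_s}{R_{\bar y}(h)=(F)_s}$ is large, and that the sets $(F)_s\cap A$, $s\in\omega^{n+1}$, are pairwise disjoint. It is finitely satisfiable by $(*)$. A realisation gives $h_{n+1}$, the sets $F_s$ and the conditions $Y_s$.

For $x\in\omega^\omega$, the sequence $(Y_{x\res n})_n$ determines a good extension $N_x$. Each $\sigma\in N_x$ is named by a constant, so
\begin{equation}\label{eq_cover}
R_\sigma^{N_x}(h_n)\subseteq F_{x\res n}\quad\text{for almost all }n.
\end{equation}

Now we label the nodes. For $u\in A(h_n)$, let $\ell_n(u)$ be the sequence $s\in M^n$ with the least code such that $u\in(F)_s$, where $F$ is the element from stage $n$. If there is none, let it be the sequence of $n$ zeros. Then $\ell_n\in\X$. Sequences with standard codes lie in $\omega^{<\omega}$, so disjointness gives
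\begin{equation}\label{eq_label}
\ell_n(u)=s\quad\text{whenever }s\in\omega^n\text{ and }u\in F_s\cap A.
\end{equation}

Fix an enumeration $r_0,r_1,\dots$ of all sequences of elements of $M$ of standard length. Given a tree $U\subseteq\omega^{<\omega}$, let $Z_0=\emptyset$, and let $Z_{n+1}$ consist of those $u\in A(h_{n+1})$ for which at least one of the following holds:
\begin{itemize}
\item $\ell_{n+1}(u)$ does not extend $\ell_n(u\res h_n)$;
\item $\ell_{n+1}(u)$ extends some $r_j$ with $j\leq n$ and $r_j\notin U$.
\end{itemize}
Each $Z_n$ belongs to $\X$ and depends on only finitely much information about $U$. Let $T_U$ be given by the Marking Lemma. By its clause (3), the map $U\mapsto T_U\in2^M$ is continuous. Since $\Def(T_U)\subseteq\X$, internal collection holds.

Suppose that $x$ is an infinite branch of $U$. Let $\sigma\in N_x$ and $u\in R_\sigma^{N_x}\cap A(h_{n+1})$. Then $u\res h_n\in R_\sigma^{N_x}\cap A$ as well. If $n$ is sufficiently large, \eqref{eq_cover} and \eqref{eq_label} give $\ell_{n+1}(u)=x\res(n+1)$ and $\ell_n(u\res h_n)=x\res n$. So $u\notin Z_{n+1}$. By clause (2) of the Marking Lemma, $T_U$ extends to a predicate $T'$ on $N_x$ satisfying $\CT^-+\SRP$. It satisfies $\IC$ because $\Def(T')\subseteq\X^{N_x}$.

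Conversely, suppose that $(M,T_U)$ has a proper end extension satisfying $\CT^-$. Take $(u_n)$ as in clause (1). From some point on, each label $\ell_{n+1}(u_{n+1})$ extends $\ell_n(u_n)$, and these labels have a union $x\in M^\omega$. Every finite initial segment of $x$ is some $r_j$. If $r_j\notin U$, then $u_n\in Z_n$ for almost all $n$, which is not the case. So $x$ is an infinite branch of $U$.

By the Löwenheim--Skolem theorem, a countable model with a proper end extension has a countable one. So the set of such models is analytic. The set of trees with an infinite branch is complete analytic \cite[Section 27]{kechris}, and the last assertion of the theorem follows.
\end{proof}

\begin{remark}
The countable models of a sentence of $L_{\omega_1\omega}$ form a Borel set, so no such sentence characterises end extendability for countable models of $\CT^-$. We do not know whether Theorem~\ref{th_main} holds with $\INT$ in place of $\IC$. We also do not know whether full induction for the sets of all satisfying assignments, without tameness, suffices for an end extension.
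\end{remark}

\section{Appendix}

It remains to prove Lemma~\ref{lem_sep}.

\begin{lemma*}
There are a countable $M\models\PA$, a nonstandard $e\in M$, a countable Lachlan family $\X$ satisfying collection, and a sparse tree $A\in\X$ with property $(*)$.
\end{lemma*}

We will find such a tree in an $\omega_1$-like model and then take a countable model of the same theory. The idea of arranging generic classes along an uncountable tree goes back to Schmerl \cite{schmerl}.

Let $K\models\PA$ be countable with $e\in K$, and let $\mathbb P$ be its tree of nodes. A family $(B_x)$ of cofinal branches of $\mathbb P$ is \df{generic} if, for all distinct indices $x_1,\dots,x_n$, the tuple $(B_{x_1},\dots,B_{x_n})$ meets every definable dense subset of $\mathbb P^n$. Countable generic families exist, and each branch may be required to extend a prescribed node. We use two standard facts.
\begin{itemize}
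\item For a generic family, $(K,B_x)_x$ satisfies full induction. Moreover, $B_y$ meets every dense subset of $\mathbb P$ definable in $(K,B_{x_1},\dots,B_{x_n})$, provided that $y\notin\{x_1,\dots,x_n\}$. These are the preservation of induction and the product lemma for arithmetical forcing; see \cite[Chapter 6]{ks}.
\item A countable model of $\PA$ with full induction in a countable language has a countable proper elementary end extension which is conservative: the trace on the ground model of each definable set is definable there \cite[Theorem 2.2.8]{ks}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem_sep}]
Let $W\subseteq\omega^{<\omega_1}$ be an Aronszajn tree closed under initial segments. Its levels $W_\alpha$ are countable and nonempty, and it has no cofinal branch. Start with a countable $M_0\models\PA$ and a nonstandard $e\in M_0$. We build a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary end extensions, together with families $(B_x)_{x\in W_\alpha}$ generic over $M_\alpha$. The initial family is arbitrary.

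Given stage $\alpha$, let $(M_{\alpha+1},B'_x)_x$ be a conservative extension of $(M_\alpha,B_x)_x$ as above. Choose $d_\alpha\in M_{\alpha+1}\setminus M_\alpha$, and put $u_x=B'_x\res d_\alpha$. Choose the family at stage $\alpha+1$ so that $B_y$ extends $u_{y\res\alpha}$.

At a limit $\lambda$, put $B_x=\bigcup_{\alpha<\lambda}u_{x\res\alpha}$. This family is generic. Indeed, given finitely many distinct indices and a definable dense set, take $\alpha<\lambda$ such that their restrictions to $\alpha$ are distinct and the parameters lie in $M_\alpha$, and use genericity at stage $\alpha$.

Let $M^*=\bigcup_\alpha M_\alpha$ and $A^*=\set{u_x}{x\in W}$. Then $M^*$ is $\omega_1$-like, the levels of $A^*$ are the numbers $d_\alpha$, and $A^*$ is isomorphic to $W$. If $\sigma\in M_\alpha$, then the complement of $R_\sigma$ is dense and definable in $M_\alpha$, by Lemma~\ref{lem_thin}. So $R_\sigma$ contains no node of $A^*$ of length at least $d_\alpha$. Thus $A^*$ is sparse.

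\medskip
\noindent\emph{Claim 1. For all $\sigma\in M^*$ and $\alpha<\omega_1$, the set $R_\sigma\cap A^*(d_\alpha)$ is finite.}

The code of $R_\sigma(d_\alpha)$ is bounded by a definable function of $d_\alpha$ and $e$, so it belongs to $M_{\alpha+1}$. Let $J$ be the set of nonempty nodes of $M_\alpha$ which have an extension in $R_\sigma(d_\alpha)$. By conservativity, $J$ is definable in some $(M_\alpha,B_{x_1},\dots,B_{x_n})$. By Lemma~\ref{lem_thin}, $J\subseteq R_\sigma$, and the complement of $J$ is dense among the nodes of $M_\alpha$. So if $y\in W_\alpha$ is none of the $x_i$, then $B_y$ leaves $J$, and $u_y\notin R_\sigma$. This proves Claim 1.

\medskip
Call a subset of $(M^*)^k$ small if it is not large. Small sets are closed under countable unions.

\medskip
\noindent\emph{Claim 2. Let $Y$ be large. For all sufficiently large $\alpha$ and all finite $H\subseteq A^*(d_\alpha)$, the set $\set{\bar y\in Y}{R_{\bar y}\cap H=\emptyset}$ is large.}

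Call a finite $H\subseteq A^*(d_\alpha)$ a \emph{blocker} at $\alpha$ if this set is small. A blocker is nonempty, and restricting its members to a lower level gives a blocker. If the claim fails, there are therefore blockers at every $\alpha$. Their least size is nondecreasing in $\alpha$, so it has a constant value $n$ for $\alpha\geq\alpha_0$.

For $\alpha\geq\alpha_0$, there are only finitely many blockers of size $n$ at $\alpha$. Otherwise, countably infinitely many of them form a $\Delta$-system, whose root has fewer than $n$ elements. For all $\bar y\in Y$ outside a small set, $R_{\bar y}$ meets every member of this system. By Claim 1, it must then meet the root. So the root is a smaller blocker, a contradiction.

Let $V_\alpha$ be the union of the blockers of size $n$ at $\alpha$. These sets are finite and nonempty, and restriction maps $V_\beta$ into $V_\alpha$ for $\alpha_0\leq\alpha\leq\beta$. By compactness, their inverse limit is nonempty. This gives a cofinal branch of $W$, which is impossible. This proves Claim 2.

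\medskip
We can now verify $(*)$ in $M^*$, for arbitrary large $Y^1,\dots,Y^r$. Take any $\alpha$ which is large enough for all of them in Claim 2, and put $h=d_\alpha$. Choose $F_1,\dots,F_r$ in turn. At step $i$, the set $H=(F_1\cup\dots\cup F_{i-1})\cap A^*$ is finite by Claim 1. So the tuples $\bar y\in Y^i$ with $R_{\bar y}\cap H=\emptyset$ form a large set. On it, $R_{\bar y}(h)$ takes only countably many values, since their codes are in $M_{\alpha+1}$. Let $F_i$ be a value taken on a large subset.

Finally, add a tower to $(M^*,e,A^*)$. The resulting structure satisfies collection, because it is $\omega_1$-like. Its first-order theory also says that $e$ exceeds every standard number, that $A^*$ is a sparse tree, and that $(*)$ holds for all definable sets. Let $(M,e,A,S_1,S_2,\dots)$ be a countable recursively saturated model of this theory, and let $\X$ be the family of its definable relations. By Lemma~\ref{lem_fam}(3), $\X$ is a Lachlan family, and it has all the required properties.
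\end{proof}

\begin{thebibliography}{99}

\bibitem{ev} A. Enayat and A. Visser, New constructions of satisfaction classes, in \emph{Unifying the Philosophy of Truth}, Springer, 2015.

\bibitem{kaye} R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{keisler} H. J. Keisler, \emph{Model Theory for Infinitary Logic}, North-Holland, 1971.

\bibitem{ks} R. Kossak and J. H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.

\bibitem{kw} R. Kossak and B. Wcisło, Disjunctions with stopping conditions, arXiv:1810.07437.

\bibitem{kkl} H. Kotlarski, S. Krajewski and A. H. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981), 283--293.

\bibitem{lachlan} A. H. Lachlan, Full satisfaction classes and recursive saturation, \emph{Canadian Mathematical Bulletin} 24 (1981), 295--297.

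\bibitem{lw} M. Łełyk and B. Wcisło, Local collection scheme and end-extensions of models of compositional truth, arXiv:2006.11124.

\bibitem{schmerl} J. H. Schmerl, Peano models with many generic classes, \emph{Pacific Journal of Mathematics} 46 (1973), no.~2.

\bibitem{smith} S. T. Smith, Nonstandard definability, \emph{Annals of Pure and Applied Logic} 42 (1989), 21--43.

\bibitem{waut} B. Wcisło, Full satisfaction classes, definability, and automorphisms, arXiv:2104.09969.

\bibitem{wcoll} B. Wcisło, Truth and collection, arXiv:2403.19367. Our comments refer to the arXiv version.

\end{thebibliography}

\end{document}
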